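\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\down}{{\downarrow}}
\newcommand{\LIST}{\mathrm{LIST}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\capof}{\mathrm{cap}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{Faster Meets and Joins in Space-Efficient Lattice Representations}
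\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice is a partial order in which any two elements have a meet and a join. We show that every lattice on $n$ elements can be stored in $O(n^{3/2}\log n)$ bits so that two elements can be compared in constant time and their meet or join can be found in $O(\sqrt n\log n)$ time in the worst case. The expected preprocessing time is $O(n^2)$.

The best previous query time in this space was $O(n^{3/4})$, due to Munro, Sandlund, and Sinnamon, who asked whether it could be reduced to $O(\sqrt n)$. Our query time is in fact $O(b\sqrt n)$, where $b\le\log_2 n$ is a bound on the breadth of the lattice. The answer to their question is therefore yes for lattices of bounded breadth or bounded height, and yes up to one logarithmic factor for all lattices.
\end{abstract}

\section{Introduction}

In a lattice, any two elements have a greatest common lower bound, their \emph{meet}, and a least common upper bound, their \emph{join}. Finite lattices serve as type hierarchies, as domains for program analysis, and as concept lattices in data analysis. In each of these roles one needs to compare elements and to form meets and joins. We study how fast these operations can be when the lattice is stored in close to the least possible space.

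There are $2^{\Theta(n^{3/2})}$ lattices on $n$ elements, by results of Klotz and Lucht~\cite{KL71} and of Kleitman and Winston~\cite{KW80}. So $\Theta(n^{3/2})$ bits are necessary and sufficient to describe one. The covering relation fits in $O(n^{3/2}\log n)$ bits but can be queried only by searching it, while complete operation tables give constant query time in quadratic space. Some algebraic structures allow both small space and fast operations. Distributive lattices need only $O(n)$ words for $O(\log n)$-time meets and joins~\cite{MS18}, and groups need only $O(n)$ words for constant-time products~\cite{DKST23}. These results depend on structure theorems that have no counterpart for general lattices.

Talamo and Vocca~\cite{TV97,TV99} proposed a representation of general lattices in $O(n^{3/2}\log n)$ bits, with constant-time order tests and $O(\sqrt n)$-time meets and joins. Their method cuts the lattice into blocks, and inserts dummy elements to split the blocks that come out too large. Munro, Sandlund, and Sinnamon~\cite{MSS20} found that these insertions can destroy the lattice property, which invalidates the analysis. They gave a correct structure with the same space and order-testing time, $O(n^2)$ preprocessing time, and $O(n^{3/4})$ time for meets and joins. They also gave a tradeoff with $O(n^{1+c})$ words and $O(n^{1-c/2})$ time for $c\in[\frac12,1]$, and a structure that is faster when every element has few lower covers.

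We know of no later improvement. In particular, the known tradeoff reaches query time $\sqrt n$ only at quadratic space. Whether the time claimed by Talamo and Vocca can be attained in $O(n^{3/2})$ words is the first open question of~\cite{MSS20}.

\section{Contributions}

Our data structure (Theorem~\ref{thm:main}) occupies $O(n^{3/2})$ words,\footnote{We use the word RAM with $\Theta(\log n)$-bit words and count space in words unless we say otherwise. Logarithms are to base~2.} tests order in $O(1)$ time, and finds meets and joins in $O(\sqrt n\log n)$ time. Queries are deterministic, and their bounds hold in the worst case. One step of the preprocessing is a Las Vegas algorithm, and the whole preprocessing takes $O(n^2)$ expected time. Compared with the tradeoff of~\cite{MSS20} at any fixed $c<1$, the structure uses no more space and is polynomially faster.

More precisely, the query time is $O(b\sqrt n)$ for lattices of breadth at most $b$. This gives $O(\sqrt n)$ when the breadth or the height is bounded (Corollary~\ref{cor:bounded}). We do not remove the factor $b$ in general. We also do not reduce the space to $O(n^{3/2})$ bits, which is the second question of~\cite{MSS20}.

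We take the block decomposition, the idea of storing all meets with $O(\sqrt n)$ chosen elements, and the order-testing structure from~\cite{TV99,MSS20}. We add two ideas.
\begin{itemize}
\item \textbf{Descents.} To find $x\meet y$, we start from $O(\sqrt n)$ elements below $x$ and walk down from each, preserving its meet with $y$, until that meet can be read from a small table. The starting points are chosen so that, except in two easy cases, one of the walks finds $x\meet y$.
\item \textbf{Certificates.} We choose a set $R$ of $O(\sqrt n)$ elements with the following property (Proposition~\ref{prop:cert}). For every $x$, all but $O(b\sqrt n)$ elements $u\le x$ have a meet of members of $R$ between $u$ and $x$. A walk can stop as soon as it reaches such a $u$, and this bounds the total length of the walks.
\end{itemize}
To find $R$ we use the sampling and reweighting arguments of Clarkson~\cite{Cla95}, with the sampling bound in the form given by G\"artner and Welzl~\cite{GW01}. Our overall plan is to build a lottery over small sets, keep one of them, and repeat with geometrically smaller sets. This plan comes from the work of Jiang, Munagala, and Wang~\cite{JMW20} on approximately stable committees. Their theorem needs each voter to rank all committees, whereas our outcomes are only partially ordered. Lemma~\ref{lem:rank} supplies the measure of progress that takes the place of the ranking.

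Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:decomp} decomposes the lattice, Section~\ref{sec:descent} defines descents, and Section~\ref{sec:cert} constructs the set $R$. Section~\ref{sec:meet} assembles the data structure, and Appendix~\ref{sec:init} shows how to build it within the stated bounds.

\section{Preliminaries}
\label{sec:prelim}

Let $L$ be a lattice with $n\ge2$ elements and top element $\top$. We write $\down x=\{z\in L\mid z\le x\}$, and we take the meet of the empty set to be $\top$. An element $y<x$ is a \emph{lower cover} of $x$ if nothing lies strictly between them. The input is the \emph{transitive reduction graph} (TRG), which lists the lower covers of each element. The partial lattices of~\cite{MSS20} are handled by adjoining a top and a bottom, and reporting that the meet or join does not exist when an adjoined element is returned.

We number the elements by a topological sort of the TRG and write $\prec$ for the resulting linear order. Thus $x<y$ implies $x\prec y$, and if a set has a greatest element then that element comes last in the set. Throughout,
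\[k=\lceil\sqrt n\,\rceil.\]

We use two known results.

\begin{fact}[\cite{KL71}; see also \cite{MSS20}]
\label{fact:edges}
The TRG of a lattice has $O(n^{3/2})$ edges.
\end{fact}

\begin{fact}[{\cite[Section 5 and Appendix A]{MSS20}}]
\label{fact:order}
From the TRG one can build, in $O(n^2)$ time and $O(n^{3/2})$ space, a structure that decides in $O(1)$ time whether $x\le y$.
\end{fact}

The \emph{meet array} of an element $h$ holds $x\meet h$ for every $x\in L$. We can afford $O(\sqrt n)$ such arrays.

\begin{definition}
A set $I\subseteq L$ is \emph{irredundant} if $\bigwedge(I\setminus\{h\})\not\le h$ for every $h\in I$. The \emph{breadth} of $L$ is the largest size of an irredundant set.
\end{definition}

Every set has an irredundant subset with the same meet, obtained by discarding unnecessary elements one at a time. The next lemma collects some standard properties.

\begin{lemma}
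\label{lem:breadth}
The breadth of $L$ is at most $\log n$ and at most the height of $L$. It does not change when the order is reversed.
\end{lemma}
\begin{proof}
Let $I$ be irredundant. If $A,B\subseteq I$ and $h\in A\setminus B$, then $\bigwedge A\le h$ and $\bigwedge B\not\le h$. So distinct subsets of $I$ have distinct meets. It follows that $2^{|I|}\le n$, and that a maximal nested sequence of subsets gives a chain of length $|I|$.

Next put $w_h=\bigwedge(I\setminus\{h\})$ for $h\in I$. Then $w_h\not\le h$, while the join of the other $w_{h'}$ is at most $h$. Hence the $w_h$ form an irredundant set of size $|I|$ in the reversed order. The converse is symmetric.
\end{proof}

From now on $b$ denotes an upper bound on the breadth that is known to the preprocessing algorithm, with $1\le b\le\log n$. One may always take $b=\lfloor\log n\rfloor$.

\section{Blocks, Anchors, and Cells}
\label{sec:decomp}

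\subsection*{Blocks}

We begin with the block decomposition of~\cite{TV99,MSS20}, treating the residual block as an ordinary block headed by $\top$. Visit the elements in the order $\prec$. When visiting $x$, consider the elements of $\down x$ that are not yet in a block. If there are at least $k$ of them, or if $x=\top$, they form a new \emph{block} with \emph{header} $x$. Let $g_1,\dots,g_m$ be the headers in order of creation and let $B_1,\dots,B_m$ be their blocks. By construction,
\[B_i=\down g_i\setminus\bigcup_{j<i}\down g_j\qquad\text{and}\qquad m\le n/k+1.\]

\begin{lemma}
\label{lem:block}
If $x\in B_i$ and $x\ne g_i$, then $|\down x\cap B_i|<k$.
\end{lemma}
\begin{proof}
Each header lies in its own block, so $x$ is not a header. It was visited before $g_i$, at a time when no element of $B_i$ was in a block yet.
\end{proof}

\subsection*{Anchors}

If a header $g$ lies between $x\meet y$ and $x$, then $x\meet y=g\meet y$, which is in the meet array of $g$. The remaining case motivates a definition.

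\begin{definition}
An element $z\le x$ is \emph{exposed in $x$} if there is no header $g$ with $z\le g\le x$.
\end{definition}

We make a second pass in the order $\prec$, with all elements initially \emph{unclaimed}. When visiting $x$, consider the unclaimed elements that are exposed in $x$. If there are at least $k$ of them, then $x$ becomes an \emph{anchor}, it claims them all, and we set $\LIST(x)=\emptyset$. Otherwise they remain unclaimed, and we record them as $\LIST(x)$. Let $a_1,\dots,a_q$ be the anchors. No element is claimed twice, so $q\le n/k$. Also $|\LIST(x)|<k$ for every $x$.

\begin{lemma}
\label{lem:three}
If $z\le x$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a header $g$ with $z\le g\le x$.
\item[(b)] $z\in\LIST(x)$.
\item[(c)] $z$ is exposed in some anchor $a\preceq x$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, then $z$ is exposed in $x$. Either $z$ was claimed before $x$ was visited, or it was claimed by $x$, or it was put in $\LIST(x)$. An anchor claims only elements that are exposed in it.
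\end{proof}

\subsection*{Cells}

The anchors cut each block into smaller pieces. For $1\le i\le m$ define
\[
t_{i,j}=g_i\meet a_j\quad\text{for each $j\le q$ such that }g_i\not\le a_j,
\qquad\text{and}\qquad t_{i,q+1}=g_i .
\]
Pairs $(i,j)$ with $g_i\le a_j$ are omitted. The \emph{position} $\pos(u)$ of an element $u$ is the lexicographically first pair $(i,j)$ with $u\le t_{i,j}$. Its \emph{cap} is the corresponding element $\capof(u)=t_{i,j}$. A \emph{cell} is the set of all elements with a given position. The cell at $(i,j)$ is \emph{narrow} if $j\le q$ and \emph{wide} if $j=q+1$.

\begin{lemma}
\label{lem:cells}
Cells have the following properties.
\begin{enumerate}
\item[(a)] If $v\le\capof(u)$, then $\pos(v)\le\pos(u)$.
\item[(b)] A narrow cell has fewer than $k$ elements.
\item[(c)] If $z$ is exposed in an anchor $a$ and $z\le u\le a$, then $u$ lies in a narrow cell.
\end{enumerate}
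\end{lemma}
\begin{proof}
Part (a) is immediate from the definition. For the other parts, observe that $\pos(u)$ has first coordinate $i$ exactly when $u\in B_i$. This is because $t_{i,j}\le g_i=t_{i,q+1}$ for all $j$.

For (b), let $u$ have position $(i,j)$ with $j\le q$. Then $u\le t_{i,j}<g_i$. No earlier header is above $u$, so none is above $t_{i,j}$, and hence $t_{i,j}\in B_i$. The cell is contained in $\down t_{i,j}\cap B_i$, and Lemma~\ref{lem:block} applies.

For (c), let $u\in B_i$ and $a=a_j$. Since $z\le g_i$ and $z$ is exposed in $a_j$, we have $g_i\not\le a_j$. So $t_{i,j}$ is defined, and it lies above $u$.
\end{proof}

\section{Descents}
\label{sec:descent}

Suppose that we have the meet arrays of all headers and anchors. Then the meet of any element with any cap can be found in at most two lookups. Suppose also that each narrow cell has a table containing $u\meet v$ for all $u,v$ in the cell. It is important that the table holds the meet in $L$, \emph{even when that meet lies outside the cell}.

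Fix $y\in L$. The following procedure takes constant time.

\medskip\hrule\medskip
\noindent\textsc{Step}: Given $u$, work towards $u\meet y$.
\begin{enumerate}
\item If the cell of $u$ is wide, \emph{fail}.
\item Compute $v=y\meet\capof(u)$. If $\pos(v)=\pos(u)$, look up $u\meet v$ and \emph{answer} with it.
\item Otherwise \emph{move} to $u'=u\meet\capof(v)$.
\end{enumerate}
\hrule\medskip

The \emph{descent from $u$} repeats \textsc{Step} until it fails or answers.

\begin{lemma}
\label{lem:descent}
Each move from $u$ to $u'$ satisfies $u'<u$ and $u'\meet y=u\meet y$. If the descent from $u$ answers, then its answer is $u\meet y$. If $u\le a$ for an anchor $a$ in which $u\meet y$ is exposed, then the descent from $u$ does not fail.
\end{lemma}
\begin{proof}
Since $u\le\capof(u)$, we have $u\meet v=u\meet y$. So an answer in line 2 is correct. In line 3, Lemma~\ref{lem:cells}(a) gives $\pos(v)<\pos(u)$. The same lemma then shows that $u\not\le\capof(v)$, so $u'<u$. Moreover $u\meet y\le v\le\capof(v)$, so $u'\meet y=u\meet y$.

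For the last claim, every element that the descent visits lies between $u\meet y$ and $a$. By Lemma~\ref{lem:cells}(c), each of them is in a narrow cell.
\end{proof}

\subsection*{Intuition for Descents}

Lemmas~\ref{lem:three} and~\ref{lem:descent} already give a correct algorithm for $x\meet y$. We try every header below $x$, scan $\LIST(x)$, and run a descent from $x\meet a$ for every anchor $a$. Wide cells may be large, but the descent that matters never enters one.

The difficulty is that there are up to $\sqrt n$ descents and each may be long. Two observations resolve this. First, for fixed $y$ a step depends only on $u$, so two descents that reach the same element coincide from then on. Second, all of these descents stay inside $\down x$. We will arrange that a descent can be cut short at almost every element of $\down x$.

\section{Certificates}
\label{sec:cert}

For $R\subseteq L$ and $u\in L$, define the \emph{closure}
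\[\cl_R(u)=\bigwedge\{h\in R\mid u\le h\}.\]
It lies above $u$, and it can only decrease when $R$ grows. It is the meet of at most $b$ members of $R$. So, given the meet arrays of $R$, we can compute $y\meet\cl_R(u)$ with at most $b$ lookups. If $\cl_R(u)\le x$, then
\begin{equation}
\label{eq:sandwich}
u\meet y\ \le\ y\meet\cl_R(u)\ \le\ x\meet y .
\end{equation}
Thus $y\meet\cl_R(u)$ is at least as good a candidate for $x\meet y$ as anything that the descent from $u$ could produce.

\begin{definition}
An element $u\le x$ is \emph{exceptional for $x$}, with respect to $R$, if $\cl_R(u)\not\le x$.
\end{definition}

The aim of this section is to find a set $R$ of $O(\sqrt n)$ elements for which every $x$ has $O(b\sqrt n)$ exceptional elements. A random sample achieves this for the average $x$. Repeating the sampling until every $x$ has been served would cost another factor of $\log n$, and we avoid that loss by shrinking the samples from one round to the next.

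\subsection*{Demands and Rank}

A \emph{demand} is a pair $(u,x)$ with $u\le x$. A set $R$ \emph{satisfies} it if $\cl_R(u)\le x$. In particular, any set containing $x$ satisfies $(u,x)$.

Let $D$ be a set of demands. Call $I\subseteq L$ \emph{independent for $(u,R,D)$} if every $x\in I$ has
\[(u,x)\in D\qquad\text{and}\qquad \cl_R(u)\meet\bigwedge(I\setminus\{x\})\not\le x.\]
Let $\rk(u,R,D)$ be the largest size of such a set, and put
\[\Phi(R,D)=\sum_{u\in L}\rk(u,R,D).\]
Independent sets are irredundant, so $\Phi(R,D)\le bn$. If $(u,x)\in D$ is not satisfied by $R$, then $\{x\}$ is independent, and so $\rk(u,R,D)\ge1$. Ranks appear only in the analysis and are never computed.

The first lemma is the sampling argument of~\cite{Cla95,GW01} in our setting.

\begin{lemma}
\label{lem:sample}
Draw $x_0,x_1,\dots,x_r$ independently from any one distribution on $L$. The expected number of demands $(u,x_0)\in D$ not satisfied by $R\cup\{x_1,\dots,x_r\}$ is at most $\Phi(R,D)/(r+1)$.
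\end{lemma}
\begin{proof}
Fix $u$, and write $R_i=R\cup\{x_j\mid j\ne i\}$ for $0\le i\le r$. Call $i$ \emph{essential} if $(u,x_i)\in D$ and $R_i$ does not satisfy this demand. The elements $x_i$ with $i$ essential are distinct, since $x_i\notin R_i$ for each of them. Let $I$ be the set of these elements.

All members of $I$ are above $u$. So for each essential $i$, the element $\cl_R(u)\meet\bigwedge(I\setminus\{x_i\})$ is at least $\cl_{R_i}(u)$, and is therefore not below $x_i$. Hence $I$ is independent, and at most $\rk(u,R,D)$ indices are essential. By symmetry, index $0$ is essential with probability at most $\rk(u,R,D)/(r+1)$. Now sum over $u$.
\end{proof}

The second lemma says that if each demand is satisfied by most sets in a collection, then a typical set in the collection removes most of the rank.

\begin{lemma}
\label{lem:rank}
Let $A_1,\dots,A_s\subseteq L$. Let $D'$ consist of the demands in $D$ that are left unsatisfied by $R\cup A_t$ for at most $s/64$ values of $t$. Then
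\[\frac1s\sum_{t=1}^s\Phi(R\cup A_t,D')\le\frac1{16}\,\Phi(R,D).\]
\end{lemma}
\begin{proof}
Fix $u$. For each $t$, write $c_t=\cl_{R\cup A_t}(u)$, and fix a largest independent set $I_t$ for $(u,R\cup A_t,D')$. Let $\rho$ be the average of $|I_t|$ over $t$. It suffices to prove that $16\rho\le\rk(u,R,D)$.

Choose indices $t_1,\dots,t_{32}$ independently and uniformly from $\{1,\dots,s\}$, and let
\[K_i=\{x\in I_{t_i}\mid c_{t_j}\le x\text{ for every }j\ne i\}.\]
Condition on $t_i$. Each $x\in I_{t_i}$ has $(u,x)\in D'$, so it belongs to $K_i$ with probability at least $1-31/64>1/2$. Thus $\mathbb E|K_i|\ge\rho/2$.

The sets $K_i$ are pairwise disjoint. Indeed, independence shows that no member of $K_i$ is above $c_{t_i}$, while for $j\ne i$ every member of $K_j$ is above $c_{t_i}$. Hence their union $K$ has expected size at least $16\rho$.

Finally, $K$ is always independent for $(u,R,D)$. To see this, take $x\in K_i$ and put
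\[w=c_{t_i}\meet\bigwedge(I_{t_i}\setminus\{x\}).\]
Then $w\not\le x$. On the other hand, $w$ is below $\cl_R(u)$, below every other member of $K_i$, and below every member of $K_j$ for $j\neq i$. So $\cl_R(u)\meet\bigwedge(K\setminus\{x\})$ is at least $w$, and it cannot be below $x$.
\end{proof}

\subsection*{Choosing the Set}

We have made no attempt to optimize constants. Let $\lambda=\lceil\log n\rceil$, $s=512\lambda$, and $p=n^{-1/8}$. Let $J$ be the least integer with $4^J\ge k$. For $0\le j\le J$ put
\[F_j=\frac{bn}{4^j},\qquad r_j=\left\lceil\frac{k}{2^j}\right\rceil,\qquad \tau_j=\frac{512F_j}{r_j}.\]
For $j<J$ we have $2^j<\sqrt k$ and $k/2^j\le r_j\le2k/2^j$. Therefore
\begin{equation}
\label{eq:tau}
\frac{256\,n}{k^{3/2}}\ \le\ \tau_j\ \le\ \frac{512\,b\sqrt n}{2^j}\qquad(j<J).
\end{equation}

\medskip\hrule\medskip
\noindent\textsc{Choose}: Start with $R=\emptyset$ and with $D$ the set of all demands. For $j=0,\dots,J-1$, perform the following round.
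\begin{enumerate}
\item Give every element of $L$ weight $1$.
\item For $t=1,\dots,s$:
\begin{enumerate}
\item Form $A_t$ from $r_j$ independent draws from $L$, with probabilities proportional to the weights.
\item Form $W_t$ by including each element of $L$ independently with probability $p$.
\item \emph{Flag} each $x$ for which more than $p\tau_j$ demands $(u,x)\in D$ with $u\in W_t$ are not satisfied by $R\cup A_t$. Double the weight of each element flagged in this iteration.
\end{enumerate}
\item Replace $D$ by the set $D'$ of Lemma~\ref{lem:rank}. We say that the other demands are \emph{dropped}.
\item Choose $t\in\{1,\dots,s\}$ uniformly and replace $R$ by $R\cup A_t$.
\end{enumerate}
\hrule\medskip

The sets $W_t$ serve only to make the counting in step 2(c) fast.

\begin{lemma}
\label{lem:drop}
Suppose that $\Phi(R,D)\le F_j$ at the start of round $j$. With probability $1-O(1/n)$, for every $x$ the round drops at most $256\tau_j$ demands of the form $(u,x)$.
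\end{lemma}
\begin{proof}
Let $f_t(x)$ be the number of demands $(u,x)\in D$ not satisfied by $R\cup A_t$. Given $A_t$, the number counted in step 2(c) is binomial with mean $pf_t(x)$.

We first bound the number of flags. By Markov's inequality, $x$ is flagged with probability at most $f_t(x)/\tau_j$. By Lemma~\ref{lem:sample}, the weighted average of $f_t$ has expectation at most $F_j/r_j=\tau_j/512$. So, whatever happened in earlier iterations, iteration $t$ multiplies the total weight by at most $1+1/512$ in expectation. The expected final weight is at most
\[n(1+1/512)^s\le ne^{\lambda}\le2^{3\lambda}.\]
With probability at least $1-1/n$ the final weight is at most $2^{4\lambda}$. In that case no element is flagged more than $4\lambda=s/128$ times.

Next, if $f_t(x)>2\tau_j$, then by the Chernoff bound $x$ escapes being flagged with probability at most $e^{-p\tau_j/4}$. By~\eqref{eq:tau} this is $e^{-\Omega(n^{1/8})}$. A union bound shows that, with probability $1-O(1/n)$, we have $f_t(x)\le2\tau_j$ whenever $x$ is not flagged in iteration $t$.

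Assume that both events occur. A dropped demand $(u,x)$ is unsatisfied in more than $s/64$ iterations, and in more than $s/128$ of these $x$ is not flagged. The sum of $f_t(x)$ over the iterations in which $x$ is not flagged is at most $2\tau_js$. Hence at most $2\tau_js/(s/128)=256\tau_j$ such demands are dropped.
\end{proof}

\begin{proposition}
\label{prop:cert}
There is a set $R\subseteq L$ with $|R|\le3k$ such that every $x\in L$ has $O(b\sqrt n)$ exceptional elements. For large $n$, \textsc{Choose} returns such a set with probability at least $1/2$.
\end{proposition}
\begin{proof}
The bound is trivial for bounded $n$, so assume that $n$ is large. The output always has size at most $\sum_{j<J}r_j\le2k+J\le3k$.

Let $\Phi_j$ be the value of $\Phi(R,D)$ after $j$ rounds. Then $\Phi_0\le bn=F_0$. Lemma~\ref{lem:rank} holds for any sets $A_t$, so $\mathbb E\,\Phi_j\le bn/16^j$. By Markov's inequality, $\Phi_j>F_j$ with probability at most $4^{-j}$, and these probabilities sum to at most $1/3$ over $j\ge1$. Therefore, with probability at least $2/3-O(J/n)\ge1/2$, we have $\Phi_j\le F_j$ for all $j\le J$ and the conclusion of Lemma~\ref{lem:drop} holds in every round.

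Assume this, and fix $x$. If $u$ is exceptional for $x$, then the demand $(u,x)$ either was dropped or is still in $D$ at the end. By~\eqref{eq:tau}, the first case accounts for at most $\sum_{j<J}256\tau_j\le2^{18}b\sqrt n$ elements $u$. In the second case $u$ has positive rank at the end, which is true of at most $F_J\le bn/k\le b\sqrt n$ elements. In total $x$ has at most $2^{19}b\sqrt n$ exceptional elements.
\end{proof}

\section{Finding Meets and Joins}
\label{sec:meet}

We describe the structure for meets. Joins are handled by a second copy built on the reversed order, which has the same breadth by Lemma~\ref{lem:breadth}.

\subsection*{Information Stored}

Fix a set $R$ as in Proposition~\ref{prop:cert}. We keep the order-testing structure of Fact~\ref{fact:order} and the following.
\begin{enumerate}
\item[($\cA$)] The headers, the anchors, and the members of $R$, each with its meet array.
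\item[($\cB$)] For each $x\in L$, the set $\LIST(x)$.
\item[($\cC$)] For each $u\in L$, its position. For each narrow cell, the table of meets of all pairs in the cell. Each element of a narrow cell records the address of this table and its own index in it.
\item[($\cD$)] For each $u\in L$, the element $\cl_R(u)$, together with at most $b$ members of $R$ whose meet is $\cl_R(u)$.
\end{enumerate}
Each element also has a mark, which is clear between queries.

\subsection*{Finding the Meet}

The algorithm records some common lower bounds of $x$ and $y$ and returns the greatest of them.

\medskip\hrule\medskip
\noindent\textsc{Meet}: Given $x,y\in L$, return $x\meet y$.
\begin{enumerate}
\item For each header $g\le x$, record $g\meet y$.
\item For each $z\in\LIST(x)$ with $z\le y$, record $z$.
\item For each anchor $a$, set $u=x\meet a$ and repeat the following until told to stop.
\begin{enumerate}
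\item If $\cl_R(u)\le x$, compute $y\meet\cl_R(u)$ using ($\cD$) and ($\cA$), record it, and stop.
\item If $u$ is marked, stop. Otherwise mark $u$.
\item Apply \textsc{Step} to $u$. If it fails, stop. If it answers, record the answer and stop. If it moves to $u'$, set $u=u'$.
\end{enumerate}
\item Clear the marks. Return the recorded element that is last in the order $\prec$.
\end{enumerate}
\hrule\medskip

\subsection*{Correctness}

\begin{lemma}
\textsc{Meet} returns $x\meet y$.
\end{lemma}
\begin{proof}
Let $z=x\meet y$. Every value of $u$ in step 3 is below $x$. So, by Lemma~\ref{lem:descent} and~\eqref{eq:sandwich}, every recorded element is at most $z$. It remains to show that $z$ itself is recorded.

Apply Lemma~\ref{lem:three} to $z$ and $x$. In case (a) we have $g\meet y=z$, which is recorded in step 1. In case (b), $z$ is recorded in step 2.

In case (c), let $z$ be exposed in the anchor $a$. Then $z\le a$, so $(x\meet a)\meet y=z$. Define the \emph{full run} from an element to be the execution of the inner loop from that element with line 3(b) omitted. By Lemma~\ref{lem:descent}, the full run from $x\meet a$ does not fail, and every $u$ that it visits has $u\meet y=z$. If it ends in line 3(c), it records $z$. If it ends in line 3(a), it records $z$ by~\eqref{eq:sandwich}.

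We now check that the marks do no harm. The full run from $u$ depends only on $u$, $x$, and $y$. We claim that whenever the inner loop stops, the output (if any) of the full run from its starting element has been recorded, and that the same is true for every marked element. The loop follows the full run from its starting element, and the full runs from the elements that it marks are suffixes of that run. If it reaches the end of the run, the claim holds. Otherwise it stops at a marked element. Since $u$ strictly decreases within the loop, that element was marked while an earlier anchor was being processed, and the claim follows by induction. In particular, $z$ is recorded.
\end{proof}

\subsection*{Time Analysis}

Steps 1 and 2 take $O(m+k)=O(\sqrt n)$ time. In step 3, consider first the iterations that stop in line 3(a) or 3(b). There is at most one of these per anchor and each costs $O(b)$, so together they cost $O(bq)=O(b\sqrt n)$.

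Every other iteration takes constant time and marks a new element $u$. This element satisfies $u\le x$ and $\cl_R(u)\not\le x$, so it is exceptional for $x$. By Proposition~\ref{prop:cert} there are $O(b\sqrt n)$ such iterations. Keeping a list of the marked elements lets us clear them within the same bound. Hence \textsc{Meet} takes $O(b\sqrt n)$ time.

\subsection*{Space Complexity}

Part ($\cA$) has at most $m+q+3k=O(\sqrt n)$ arrays of length $n$. Part ($\cB$) has fewer than $nk$ entries. The narrow cells are disjoint and each has fewer than $k$ elements, so the tables in ($\cC$) also have fewer than $nk$ entries. Part ($\cD$) takes $O(bn)$ space. Together with the order-testing structure, the total is $O(n^{3/2})$.

\subsection*{Preprocessing}

Appendix~\ref{sec:init} shows that ($\cA$)--($\cD$) can be built from the TRG in $O(n^2)$ expected time and $O(n^{3/2})$ space. This completes the proof of our main result.

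\begin{theorem}
\label{thm:main}
Every lattice on $n$ elements has a representation in $O(n^{3/2})$ words that tests order in $O(1)$ time and finds meets and joins in $O(\sqrt n\log n)$ worst-case time. It can be built from the transitive reduction graph in $O(n^2)$ expected time. If an upper bound $b$ on the breadth is supplied, then meets and joins take $O(b\sqrt n)$ time, with the other bounds unchanged.
\end{theorem}

The height can be computed from the TRG in time linear in its size, and it bounds the breadth by Lemma~\ref{lem:breadth}.

\begin{corollary}
\label{cor:bounded}
For every fixed constant $c$, lattices of breadth at most $c$, and in particular lattices of height at most $c$, can be stored in $O(n^{3/2})$ words with $O(1)$-time order tests and $O(\sqrt n)$-time meets and joins.
\end{corollary}

\section{Conclusions}

We have reduced the time for meets and joins in $O(n^{3/2})$ words from $O(n^{3/4})$ to $O(\sqrt n\log n)$. This is within one logarithmic factor of the bound claimed by Talamo and Vocca, and it matches that bound when the breadth is bounded.

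The remaining factor enters in two places: the number of exceptional elements, and the cost of evaluating a closure. Both would have to be improved to obtain $O(\sqrt n)$ for all lattices by this method. We have proved no lower bound on the query time. A natural test for any bound polynomially below $\sqrt n$ is the lattice of points and lines of an arbitrary partial linear space. There, finding a meet means finding the point common to two given lines. It also remains open whether $O(n^{3/2})$ bits suffice for comparable query times, and whether the set $R$ can be found deterministically in $O(n^2)$ time.

\appendix

\section{Initializing the Data Structure}
\label{sec:init}

We first build the order-testing structure. The headers and blocks can then be found directly from their definition, using $n$ order tests per element. Each of the following steps uses $O(n^{3/2})$ space.

\subsection*{Meet Arrays}

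To fill the array of $h$, visit the elements $x$ in the order $\prec$. If $x\le h$, then $x\meet h=x$. Otherwise $x\meet h$ lies below some lower cover of $x$, so it is the last of the elements $y\meet h$ as $y$ ranges over the lower covers of $x$. By Fact~\ref{fact:edges}, one array takes $O(n^{3/2})$ time. All the arrays in ($\cA$) therefore take $O(n^2)$ time.

\subsection*{Anchors and Lists}

When the second pass visits $x$, we must find the unclaimed elements exposed in $x$. If $x$ is a header there are none. Otherwise $x$ itself is one, and an element $z<x$ is exposed in $x$ if and only if it is exposed in every lower cover $y$ of $x$ with $z\le y$. Each such $y$ has already been visited. So if $z$ is still unclaimed, then $z$ is exposed in $y$ exactly when $z\in\LIST(y)$.

We scan the lists of the lower covers of $x$ and compute, for each $z$, the number $c(z)$ of these lists that contain $z$. Over all $x$ this takes $O(n^2+k\,n^{3/2})=O(n^2)$ time. Then, for each unclaimed $z<x$, we go through the lower covers of $x$, counting those above $z$, and we stop if the count exceeds $c(z)$. The element $z$ is exposed in $x$ exactly when the count never exceeds $c(z)$.

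This test examines at most $c(z)+1$ covers above $z$, and these terms sum to $O(n^2)$ over all $x$ and $z$. It also examines some covers $y$ with $z\not\le y$. For such a cover we have $y<y\join z\le x$, and therefore $y\join z=x$. The pair $(y,z)$ thus determines $x$, so there are at most $n^2$ examinations of this kind in the whole pass. The pass takes $O(n^2)$ time.

\subsection*{Positions and Tables}

The position of an element of a known block is found by scanning the anchors, in $O(\sqrt n)$ time.

To fill the tables, take each $y\in L$ in the order $\prec$. The pass for $y$ computes the outcome $\out_y(u)$ of the descent from every $u\in L$, which is either failure or $u\meet y$. If the cell of $y$ is narrow, the pass also fills the entries $(u,y)$ of its table. We treat the elements $u$ in the order $\prec$, and simulate one \textsc{Step} for each.
\begin{itemize}
\item If the step fails, then $\out_y(u)$ is failure.
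\item If it moves to $u'$, then $u'\prec u$ and $\out_y(u)=\out_y(u')$ is known.
\item If it needs the entry $(u,v)$ with $v<y$, then that entry was filled in the pass for $v$.
\item Otherwise it needs the entry $(u,y)$. This happens exactly when $u$ and $y$ share a narrow cell.
\end{itemize}
In the last case we compute $z=u\meet y$ as follows. If $u$ is an anchor, we read $z$ from its meet array. If not, we take the last of these common lower bounds of $u$ and $y$:
\begin{enumerate}
\item[(a)] $g\meet y$ for each header $g\le u$;
\item[(b)] each member of $\LIST(u)$ that is below $y$;
\item[(c)] $\out_y(u\meet a)$ for each anchor $a\prec u$, unless this outcome is failure.
\end{enumerate}
The outcomes in (c) are already known, because $a\prec u$ implies $u\meet a<u$. By Lemmas~\ref{lem:three} and~\ref{lem:descent}, $z$ is among the listed elements.

The last case costs $O(\sqrt n)$ time and arises for fewer than $k$ elements $u$. Every other $u$ costs constant time. So each pass takes $O(n)$ time, and all the passes take $O(n^2)$ time. The values $\out_y$ are discarded at the end of the pass for $y$.

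\subsection*{The Set $R$ and the Closures}

For any set $A\subseteq L$, all the closures $\cl_A(u)$ can be computed in $O(n(|A|+1))$ time without meet arrays. Partition $L$ according to which members of $A$ lie above each element, refining by one member of $A$ at a time. The element $\cl_A(u)$ is in the class of $u$, and it lies above every element of that class. It is therefore the last element of the class.

\textsc{Choose} performs $Js=O(\log^2n)$ iterations. In each of them we compute and keep the closures $\cl_{R\cup A_t}(u)$ for all $u$. This takes $O(n^{3/2})$ time per iteration and $O(n\log^2n)$ space in total. We do not store $D$, since the kept closures let us decide whether a demand is in $D$ with $O(\log^2n)$ order tests. Step 2(c) then takes $O(n\cdot pn\cdot\log^2n)$ expected time. The weights are integers of $O(\log n)$ bits, and we sample from them by binary search on prefix sums. Thus \textsc{Choose} takes $O(n^{15/8}\log^4n)$ expected time.

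We check its output by counting the exceptional elements of every $x$, which takes $O(n^2)$ time. If some count exceeds $2^{19}b\sqrt n$, we start again. By Proposition~\ref{prop:cert} and its proof, the expected number of attempts is at most two when $n$ is large. For bounded $n$ we simply take $R=\emptyset$.

Finally, once the meet arrays of $R$ are available, we complete ($\cD$). For each $u$, start with all members of $R$ above $u$. Consider them one at a time, and discard a member whenever the meet of the rest is still $\cl_R(u)$. The set that remains is irredundant, so it has at most $b$ members. This takes $O(|R|^2)=O(n)$ lookups for each $u$, and $O(n^2)$ time in all.

\end{document}
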